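\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Def}[1]{\mathrm{Def}_{#1}}
\newcommand{\pow}[1]{[\![#1]\!]}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ct}{ct}
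\DeclareMathOperator{\flux}{flux}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\coker}{coker}

\title[Deformations of log Calabi--Yau threefolds]{Deformations of log Calabi--Yau threefolds \\ can be read off the double curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a connected projective simple normal crossing surface with trivial dualising sheaf and at least one triple point.
We determine, up to smooth factors, the deformation space of $D$ and that of every pair $(X,D)$ in which $D$ is anticanonical on a smooth projective threefold $X$.
We deduce a necessary and sufficient condition for $D$ to be smoothable, with no assumption of $d$-semistability or of positivity.
The condition is the same for the surface and for the pair.
\end{abstract}

\maketitle

\section{Introduction}

We work over the field $\CC$ of complex numbers.

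\medskip

A \emph{maximal Calabi--Yau surface} is a connected projective simple normal crossing surface $D$ which has trivial dualising sheaf and at least one triple point.
A \emph{maximal pair} is a pair $(X,D)$ where $X$ is a smooth projective threefold and $D \in |-K_X|$ is such a surface.
K3 surfaces of type III are examples of the former, and smooth projective toric threefolds with their toric boundary are examples of the latter.

The singular locus $\Gamma$ of $D$ is a union of smooth rational curves, the \emph{double curves}, each of which contains two triple points.
The sheaf $T^1 = \mathcal{E}xt^1(\Omega_D, \cO_D)$ is a line bundle on $\Gamma$.
Its degree on a double curve $C \subseteq D_1 \cap D_2$ is $(C^2)_{D_1} + (C^2)_{D_2} + 2$.
We impose no condition on these degrees.

Felten, Petracci and Robins \cite{FPR} discovered that the Bogomolov--Tian--Todorov theorem fails for maximal pairs.
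They also recorded a question of Thomas: do the obstructions have a Hodge-theoretic explanation?
More generally one would like to know:

\begin{question} \label{question}
What are the equations of the deformation spaces of $D$ and of $(X,D)$? When can $D$ be smoothed?
\end{question}

The following cases are understood.
\begin{enumerate}
\item[(i)] \emph{Locally trivial} deformations of $(X,D)$ are unobstructed \cite{KKP, Iacono}.

\item[(ii)] If $D$ is a K3 surface of type III which is $d$-semistable, i.e.\ $T^1 \simeq \cO_\Gamma$, then its deformation space has two smooth components and one of them is a smoothing component. This is Friedman's theorem \cite{Friedman} (see also \cite{KN, CLM}).

\item[(iii)] If $T^1$ is globally generated, then $D$ is smoothable. This is due to Felten, Filip and Ruddat \cite{FFR}.
\end{enumerate}
In (ii) and (iii) all double curves are smoothed at first order.
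This is impossible as soon as $T^1$ has negative degree on one of them, as it does in the example of \cite{FPR}.
Non-smoothable normal crossing varieties go back to Persson and Pinkham \cite{PP}.

\medskip

The purpose of this paper is to answer both parts of Question~\ref{question} for all maximal Calabi--Yau surfaces and all maximal pairs.

A \emph{weighted section} of $T^1$ assigns to every double curve $C$ a positive integer $w_C$ and a non-zero rational section $s_C$ of $T^1|_C$ which is regular away from the triple points.
At a triple point choose coordinates with $D = \{xyz=0\}$, and trivialise $T^1$ so that the function $s$ corresponds to the first-order deformation $xyz = ts$.
Index the three double curves by the coordinate axes, in such a way that $w_z \geq w_x, w_y$, and let
\[
\varepsilon_x x^i, \qquad \varepsilon_y y^j, \qquad \varepsilon_z z^k
\]
be the terms of lowest order of $s_x$, $s_y$, $s_z$.
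The weighted section is \emph{admissible} if the following conditions hold at every triple point, the first two also with $x$ and $y$ interchanged.
\begin{enumerate}
\item[(A1)] If $w_x < w_z$, then $i \geq 1$. If $w_x = w_z$, then $i,k \geq 0$ and $s_x(0) = s_z(0)$.
\item[(A2)] If $j=1$, then $w_z \leq w_x + i w_y$. In case of equality, $k=-i$ and $\varepsilon_z = \varepsilon_x \varepsilon_y^{\,i}$.
\item[(A3)] If $k<0$ and no equality occurs in (A2), then $|k| \leq i$ and $w_x + |k| w_y < w_z$, possibly after interchanging $x$ and $y$.
\end{enumerate}
These conditions do not depend on the choice of coordinates.

\begin{theorem} \label{thm:smoothing}
A maximal Calabi--Yau surface $D$ is smoothable if and only if $T^1$ has an admissible weighted section.
If $(X,D)$ is a maximal pair, then this happens if and only if $(X,D)$ deforms to a pair with smooth boundary.
\end{theorem}

In particular the threefold imposes no additional obstruction to smoothing $D$.
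A global section of $T^1$ which vanishes identically on no double curve is admissible with all weights equal to $1$.
The poles allowed by (A2) and (A3) let a double curve be smoothed at higher order, as a consequence of the smoothing of its neighbours.
For instance, the boundary of the obstructed threefold of \cite{FPR} is smoothable (\S\ref{sec:example}).

Theorem~\ref{thm:smoothing} rests on a description of the whole deformation space.
The deformations of a triple point are
\begin{equation} \label{eq:G}
xyz = G, \qquad G = c + f(x) + g(y) + h(z),
\end{equation}
where $f = \sum_{l \geq 1} f_l x^l$, and similarly for $g$ and $h$.
Along the punctured $z$-axis this surface takes the form $xyz = \Phi_z(G)$ for a universal power series
\[
\Phi_z(G) = c + h(z) + f(g_1/z) + g(f_1/z) - f_1g_1/z + \cdots,
\]
which is computed by a recursion in \S\ref{sec:Phi}.
Choose a polynomial $G_v$ at every triple point $v$.
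Then the two ends of a double curve $C$ produce two sections of $T^1$ on $C$ minus its triple points.
We write them as $\Phi_C(z)$ and $\Phi'_C(z)$, using the chart at the first end for both.

\begin{theorem} \label{thm:equations}
Let $Y$ be a maximal Calabi--Yau surface or a maximal pair, and let $S \subseteq \bigoplus_C \CC^3$ be the linear subspace determined in \S\ref{sec:periods} by the locally trivial first-order deformations of $Y$.
Up to smooth factors, $\Def{Y}$ is the functor $\cM$ which associates to an Artin local ring $(A,\fm)$ the set of families of polynomials $G_v$ with coefficients in $\fm$ and of vectors $(a_C,b_C,\nu_C)_C \in S \otimes \fm$ such that
\begin{equation} \label{eq:main}
\Phi'_C(e^{\nu_C} z) = e^{a_C + b_C + \nu_C} \, \Phi_C(z) \qquad \text{for every double curve } C.
\end{equation}
\end{theorem}

The functor $\cM$ commutes with fibre products and has tangent space $\rH^0(T^1) \oplus S$, so it is pro-representable.
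The constants $(a_C,b_C,\nu_C)$ measure the variation of the periods of the volume form (Proposition~\ref{prop:periods}).
This gives an answer to the question of Thomas in dimension $3$: the only obstruction is that the two triple points on a double curve must prescribe the same smoothing of that curve, up to a rescaling dictated by the periods.

The idea of the proofs is as follows.
We put the volume form in normal form near $\Gamma$ by Moser's method \cite{Moser}, and we keep track of the flux \cite{Banyaga} of each change of charts.
A change of charts is a rescaling composed with an automorphism which survives in every deformation (\S\ref{sec:flux}), and Hodge theory shows that the rescalings are subject to linear conditions only (\S\ref{sec:periods}).
Conditions (A1)--(A3) say that \eqref{eq:main} can be solved to leading order.
There may be more equations than free coefficients, but the relations between the leading coefficients turn out to hold to all orders (Lemma~\ref{lem:exact}).

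Two ingredients have close relatives in the theory of toric degenerations.
The polar terms of $\Phi_z$ are analogous to the scattering corrections of Gross and Siebert \cite{GS}, and gluing data were identified with periods by Ruddat and Siebert \cite{RS}.
Those works start from a log structure on the central fibre, which is not available here.

\medskip

We conclude the introduction with what is left open.
Our arguments use that the double strata are curves, so that the charts along $\Gamma$ have no triple overlaps.
We do not know an analogue of Theorem~\ref{thm:smoothing} in higher dimension.

\subsection*{Notation and conventions}
Throughout, $(A,\fm)$ is an Artin local $\CC$-algebra with residue field $\CC$, and $I \subseteq \fm$ is an ideal with $\fm I = 0$.
Statements over complete local rings are obtained by passing to the limit.
Two functors agree \emph{up to smooth factors} if a third one maps smoothly to both.
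A surface is \emph{smoothable} if it is the central fibre of a proper flat analytic family over a disc whose other fibres are smooth.
We write $\val$ for the $t$-adic valuation.

\section{Volume forms and flux} \label{sec:flux}

Let $B$ be the completion of $\CC[x,y,z]$ with respect to the ideal $(xy,yz,zx)$ of the three axes, and let $E = \CC[z^{\pm 1}]\pow{x,y}$.
Thus $\Spf E \subset \Spf B$ is the neighbourhood of the punctured $z$-axis; the other axes are treated by permuting the coordinates cyclically.
Set
\[
\Omega_0 = \frac{dx \wedge dy \wedge dz}{xyz}, \qquad \ft = \CC x\partial_x \oplus \CC y \partial_y \oplus \CC z \partial_z .
\]
A \emph{volume form} over $A$ is a form $dx \wedge dy \wedge dz / F$, where $F$ lies in $B \otimes A$ or in $E \otimes A$ and $F \equiv xyz$ modulo $\fm$.

After inverting $xyz$, every differential form has a Laurent expansion in the basis of the products of $d\log x$, $d\log y$, $d\log z$.
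We denote its constant term by $\ct$.
By contracting monomial by monomial with elements of $\ft$, one sees that $\ct$ identifies the de Rham cohomology of $B[1/xyz]$, and that of $E[1/xy]$, with $\bigwedge^\bullet \ft^*$.
We use $\Omega_0$ to identify $\bigwedge^2 \ft^*$ with $\ft$ and $\bigwedge^3 \ft^*$ with $\CC$.

Let $\cG(A)$ be the group of automorphisms $\exp(\eta)$ of $\Spf E \otimes A$, where $\eta$ belongs to the pronilpotent Lie algebra $(x,y)E \cdot \ft + \fm \otimes \Der E$.
Suppose that $\Theta = \exp(\eta)$ pulls back a volume form $\Omega'$ to $\Omega$. Then
\begin{equation} \label{eq:homotopy}
H = \int_0^1 \exp(s\eta)^* \iota_\eta \Omega' \, ds
\end{equation}
satisfies $dH = \Omega - \Omega'$. Hence $\ct \Omega = \ct \Omega'$, and we assume from now on that this constant is $1$.
We define
\[
\flux(\Theta) = \ct H \in \ft \otimes \fm.
\]

The flux is additive under composition.
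Indeed, $H$ is the integral of the closed form $\Omega'$ along a path from the identity to $\Theta$, and by Stokes' theorem another path changes $H$ by an exact form.
The flux of $\exp(\theta)$ is $\theta$ for $\theta \in \ft \otimes \fm$, and the flux is compatible with monomial changes of coordinates.
An automorphism of $\Spf B \otimes A$ which is the identity modulo $\fm$ has the same flux along the three axes.

For $G$ as in \eqref{eq:G} with coefficients in $\fm$, and for $P \in \fm[z^{\pm 1}]$, put
\[
\Omega_G = \frac{dx \wedge dy \wedge dz}{\rho \cdot (xyz - G)}, \qquad
\Omega_P = \frac{dx \wedge dy \wedge dz}{xyz - P},
\]
where $\rho \in 1 + \fm$ is chosen so that $\ct \Omega_G = 1$. Note that $\ct \Omega_P = 1$.

Let $\chi^m$ be a non-constant monomial in $(xyz)^{-1}B$ in which at most one variable has exponent $-1$.
Let $x_r$ be that variable if it exists, and otherwise the first variable with non-zero exponent.
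Then $\xi_m = m_r^{-1} \chi^m x_r \partial_{x_r}$ is a regular vector field and $L_{\xi_m} \Omega_0 = \chi^m \Omega_0$.
For $(xy)^{-1}E$ we make the same definition, counting only the exponents $-1$ of $x$ and $y$.

\begin{lemma} \label{lem:normal_form}
A volume form on $B \otimes A$ with constant term $1$ can be written uniquely as $\exp(\eta)^* \Omega_G$, where $\eta$ is a convergent combination of the $\xi_m$ with coefficients in $\fm$.
The same holds on $E \otimes A$ with $\Omega_P$ in place of $\Omega_G$.
\end{lemma}

\begin{proof}
Assume the statement over $A/I$ and lift $\eta$ and $G$.
The error is $\delta \Omega_0$, where $\delta \in I \otimes (xyz)^{-1}B$ has no constant term.
The monomials of $\delta$ with at least two exponents $-1$ are removed by a unique change of $G$, and the others by a unique change of $\eta$.
The proof for $E$ is the same.
\end{proof}

By uniqueness, this construction is functorial in $A$ and equivariant for the torus which rescales $x,y,z$.
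If the given form is a unit multiple of $\Omega_0$, then only logarithmic vector fields occur and $G=0$ (resp.\ $P=0$).

Let $\fn$ be the Lie algebra of the vector fields $\xi \in (x,y)E \cdot \ft$ which preserve $\Omega_0$.
We now extend them to symmetries of every $\Omega_P$.
The closed form $\iota_\xi \Omega_0$ has a logarithmic primitive with coefficients in $(x,y)$.
Such a primitive can be written as $\phi \, d\log(xyz) + \alpha$ with $\phi$ and $\alpha$ regular.
We choose $\phi$ and $\alpha$ linearly in $\xi$, and for $\xi \in \fn \otimes A$ we define $\xi_P$ by
\[
\iota_{\xi_P} \Omega_P = d\bigl( \phi \, d\log(xyz - P) + \alpha \bigr).
\]
The right-hand side is exact and has a simple pole.
Hence $\xi_P$ is regular, and $\exp(\xi_P)$ preserves $\Omega_P$ and has zero flux.

\begin{lemma} \label{lem:factorisation}
Let $\Theta \in \cG(A)$ satisfy $\Theta^* \Omega_{P'} = \Omega_P$.
Then $\Theta = \sigma \circ \exp(\xi_P)$ for a unique $\xi \in \fn \otimes A$ and a unique
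\[
\sigma(x,y,z) = \bigl( e^{a(z)} x, \, e^{b(z)} y, \, e^{\nu} z \bigr), \qquad a,b \in \fm[z^{\pm 1}], \quad \nu \in \fm .
\]
We have $P'(e^\nu z) = e^{a+b+\nu} P(z)$ and $\flux(\Theta) = (\ct a, \ct b, \nu)$.
\end{lemma}

\begin{proof}
For $A = \CC$ the factorisation holds by the definition of $\fn$.
Assume that it holds over $A/I$, and lift $\sigma$ and $\xi$.
Then $\Theta = \sigma \circ \exp(\eta) \circ \exp(\xi_P)$ with $\eta \in I \otimes \Der E$.
We have $\sigma^* \Omega_{P'} = \Omega_{P''}$, where $P''(z) = e^{-a-b-\nu} P'(e^\nu z)$ is congruent to $P$ modulo $I$. Therefore
\[
L_\eta \Omega_0 = \frac{P - P''}{xyz} \, \Omega_0 .
\]
No monomial of $L_\eta \Omega_0 / \Omega_0$ has a pole in both $x$ and $y$, so both sides vanish.
Hence $\eta$ is logarithmic and is uniquely the sum of a vector field $a_1(z) x\partial_x + b_1(z) y \partial_y + \nu_1 z\partial_z$, with $\nu_1$ constant, and of an element of $I \otimes \fn$.
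The first summand is absorbed by a unique change of $\sigma$.
The second one is absorbed by a unique change of $\xi$, because the differential of the exponential map of the pronilpotent Lie algebra $\fn$ is bijective.

Along the flow of $a x\partial_x + b y \partial_y$ the volume form keeps the shape $\Omega_Q$ with $Q \in \fm[z^{\pm1}]$, so by \eqref{eq:homotopy} this flow has flux $(\ct a, \ct b, 0)$.
The last formula follows by additivity.
\end{proof}

\section{The series $\Phi$} \label{sec:Phi}

Apply Lemma~\ref{lem:normal_form} to the restriction of $\Omega_G$ to $E \otimes A$, and compose with the element of $\exp(\ft \otimes \fm)$ which cancels the flux.
We obtain $\Phi_z(G) \in \fm[z^{\pm1}]$ and an automorphism $N_G$, equal to the identity modulo $\fm$, such that
\[
N_G^* \, \Omega_{\Phi_z(G)} = \Omega_G, \qquad \flux(N_G) = 0 .
\]
By functoriality $\Phi_z$ is a universal power series in $c, f_l, g_l, h_l$, with coefficients in $\mathbb{Q}[z^{\pm1}]$.
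It is \emph{homogeneous}: if we give $c,f_l,g_l,h_l$ the weights in $\mathbb{Z}^3$ for which $G$ has the weight of $xyz$, then $\Phi_z$ has that weight too.
We define $\Phi_x$ and $\Phi_y$ in the same way.

We write $P \sim P'$ if $P' = e^{a} P$ with $a \in \fm[z^{\pm 1}]$ and $\ct a = 0$.
By Lemma~\ref{lem:factorisation}, an isomorphism with zero flux between $\Omega_G$ and $\Omega_{G'}$ implies $\Phi_z(G) \sim \Phi_z(G')$.

\begin{lemma} \label{lem:leading}
Let $G$ have coefficients in $t\CC\pow{t}$, and let $w$ be the least valuation of the terms
\[
c, \qquad h_l z^l \ \ (l \geq 1), \qquad f_l g_1^l z^{-l} \ \ (l \geq 1), \qquad g_l f_1^l z^{-l} \ \ (l \geq 2).
\]
Then $\Phi_z(G)$ has valuation $w$ and is congruent to the sum of these terms modulo $t^{w+1}$.
\end{lemma}

\begin{proof}
By the Morse lemma with parameters there are coordinates $x_1 \equiv x$ and $y_1 \equiv y$ modulo $t$ such that $xyz - G = x_1y_1z - \gamma(z)$.
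Here $\gamma$ is the value of $G - xyz$ at the solution of $xz = g'(y)$, $yz = f'(x)$.
We first prove the statement for $\gamma$.

By symmetry we may assume $b := \val g_1 \leq \val f_1$.
If $g_1 = 0$, then $x=y=0$ and $\gamma = c+h$.
Otherwise, the terms $g_l f_1^l$ with $l \geq 2$ vanish or have larger valuation than $f_1g_1$.
The remaining terms have distinct exponents, so there is no cancellation.
Set $m = \val f(g_1/z)$; then $m \geq w$ and $m \geq 2b$.
Write $x = g_1/z + \delta$.
The two equations give $\delta = O(ty)$ and $yz = f'(g_1/z) + O(t\delta)$.
If $f=0$, then $y = \delta = 0$ and we are done. If not, $\val y \geq m-b$ and $\val \delta > m-b$.
Hence
\[
\gamma - c - h(z) - f(g_1/z) = \bigl( f(x) - f(g_1/z) \bigr) + \bigl( g(y) - g_1 y \bigr) - \delta yz
\]
has valuation greater than $2(m-b) \geq m \geq w$.

Now work modulo $t^{w+1}$ (modulo any power of $t$ if $w = \infty$).
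In the coordinates $x_1,y_1,z$ we have $\Omega_G = u \Omega_0 + \gamma \Omega_0 / x_1y_1z$, with $u$ a unit.
An automorphism which is the identity modulo $t$ transforms $u\Omega_0$ into $\Omega_0$, and it does not change the second summand.
So $\Omega_G$ is isomorphic to $\Omega_\gamma$, and Lemma~\ref{lem:factorisation} gives $\Phi_z(G) \equiv \gamma$.
\end{proof}

The lemma holds over every field of characteristic zero.
We can therefore apply it when the coefficients of $G$ depend on parameters.

\section{Charts and periods} \label{sec:periods}

Let $Y$ be a maximal Calabi--Yau surface $D = \bigcup D_i$ or a maximal pair $(X,D)$.
Let $\cT$ denote $T_D$ in the first case and $T_X(-\log D)$ in the second.

The double curves on $D_i$ form an anticanonical divisor $\partial D_i$.
If it has a node, then $D_i$ is rational and $\partial D_i$ is a cycle of rational curves.
Since $D$ is connected, this holds for every $i$, and $\Gamma$ is connected.
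In the case of a pair, $X$ is rationally connected \cite[Proposition~19]{KX}.

Fix a generator $\Omega$ of $\omega_X(D)$, or a generator $\omega$ of $\omega_D$.
It extends to every deformation $Y_A$, uniquely up to a scalar.
For a pair this follows from $\rH^1(\cO_X) = 0$.
For a surface it follows by duality from the freeness of $\rH^2(\cO_{D_A})$, which holds because $\rH^\bullet(D,\CC) \to \rH^\bullet(\cO_D)$ is surjective \cite{DJ}.

\begin{lemma} \label{lem:gluing}
Consider a deformation of $Y$ over $A/I$.
Every lifting to $A$ of its formal completion along $\Gamma$ is locally isomorphic to the completion of a global lifting.
\end{lemma}

\begin{proof}
The local isomorphism classes of liftings form a torsor under $T^1 \otimes I$, which is not affected by completion.
We are given a section of this torsor, and the obstruction to realising it by a global lifting is a class $o \in \rH^2(\cT) \otimes I$.

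For a surface, restriction of vector fields to the double curves has kernel $\bigoplus_i T_{D_i}(-\partial D_i) \simeq \bigoplus_i \Omega^1_{D_i}$.
As the $D_i$ are rational, $\rH^2(T_D) = 0$.

For a pair we test $o$ against line bundles, in the spirit of \cite{Beauville}.
The dual of $\rH^2(\cT)$ is $\rH^1(\Omega^1_X(\log D)(-D))$.
We have $\rH^1(\cO_X(-D)) = \rH^2(\cO_X(-D)) = 0$.
So the exponential sequence identifies $\rH^2(X,D;\mathbb{Z})$ with the group of line bundles trivialised along $D$.
Moreover $\rH^2(X,D;\CC)$ surjects onto $\rH^1(\Omega^1_X(\log D)(-D))$, by the degeneration of the Hodge spectral sequence \cite{Deligne} and duality.
Hence this space is spanned by the classes $d\log u$ of cocycles $u = \{u_{\alpha\beta}\}$ of units equal to $1$ on $D$.

Such a cocycle extends over $A/I$, because $\rH^2(\cO_X(-D)) = 0$.
Lift each $u_{\alpha\beta}$ to a unit on the $\alpha$-th local lifting, equal to $1$ on the boundary.
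The failure of the cocycle condition is a $2$-cochain of $\cO_X(-D) \otimes I$, and its coboundary is $\pm\, o_{\alpha\beta\gamma}(u_{\gamma\delta}) / u_{\gamma\delta}$.
Thus $o$ pairs to zero with $d\log u$, and so $o = 0$.
\end{proof}

For a triple point $v$, let $\Gamma_v \subset \Gamma$ be the union of the three double curves through $v$, with the other triple points removed.
It is a union of three affine lines, and all line bundles on it are trivial.
So we can choose equations $x,y,z$ of the three components of $D$ along $\Gamma_v$.
They identify the completion of $(X,D)$ along $\Gamma_v$ with $(\Spf B, \{xyz=0\})$.
For a surface one chooses instead equations of the double curves inside the components, agreeing on the axes; they identify the completion of $D$ with $\{xyz=0\} \subset \Spf B$.

In this chart the volume form is a unit times $\Omega_0$, or the residue of such a form.
The unit is constant on $\Gamma_v$, and up to sign the constant is independent of $v$.
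We make it $1$ by rescaling the form and ordering the coordinates.
Successive approximation with the vector fields $\xi_m$ then makes the form equal to $\Omega_0$, or to its residue.
We fix such charts.

Let $C$ be a double curve with ends $v$ and $v'$, and view it as the $z$-axis of both charts.
The change of charts is $T_C \circ \Theta_{C,0}$, where $\Theta_{C,0} \in \exp(\fn)$ and $T_C$ is a monomial map with constant coefficients which preserves $\Omega_0$ and sends $z$ to a multiple of $z^{-1}$.
For a surface this involves a choice.
We first extend the change of charts to $\Spf E$.
The two volume forms then differ by a regular form, which we remove with vector fields divisible by $xy$; these act trivially on the surface.

Let $Y_A$ be a deformation.
The constant term of its volume form is the same at both ends of a double curve, and we normalise it to be $1$.
An \emph{atlas} of $Y_A$ consists of:
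\begin{itemize}
\item for each $v$, a polynomial $G_v$ and a lifting of the fixed chart in which the volume form is $\Omega_{G_v}$, or its residue on $\{xyz = G_v\}$;
\item for each $C$, a lifting $\Theta_C \in \cG(A)$ of $\Theta_{C,0}$ such that $\Theta_C^* \Omega_{\Phi'_C} = \Omega_{\Phi_C}$ and such that $N_{G_{v'}}^{-1} \circ T_C \circ \Theta_C \circ N_{G_v}$ induces the change of charts.
\end{itemize}
Here $\Phi_C = \Phi_z(G_v)$, and $\Phi'_C$ is defined by $\Omega_{\Phi'_C} = T_C^* \Omega_{\Phi_z(G_{v'})}$.
For a pair, $\Theta_C$ is determined by the charts.

\emph{Every atlas of $Y_A$ modulo $I$ lifts to an atlas of $Y_A$.}
Indeed, lift the charts arbitrarily and apply Lemma~\ref{lem:normal_form}, which changes nothing modulo $I$ by uniqueness.
For a surface, one first lifts $\Omega_{G_v}$ to a volume form with the correct residue, and one lifts $\Theta_C$ by the procedure used for $\Theta_{C,0}$.

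The maps $T_C$ glue the sheaves $\cO_{\Gamma_v} \otimes \ft$ to a vector bundle $\cT_\Gamma$ on $\Gamma$, which is a quotient of $\cT$.
Every non-constant monomial in $z$ is regular at one end of $C$, so
\[
\rH^1(\Gamma, \cT_\Gamma) = Q := \coker \Bigl( \bigoplus_v \ft \longrightarrow \bigoplus_C \ft \Bigr).
\]
We define $S \subseteq \bigoplus_C \ft$ to be the preimage of the image of $\rH^1(\cT) \to Q$.
For a toric pair $\rH^1(\cT) = 0$, so the equations \eqref{eq:main} are written in terms of the fan alone.

\begin{prop} \label{prop:periods}
For every atlas, the vector $\theta = (\flux \Theta_C)_C$ lies in $S \otimes \fm$.
For a pair, its class in $Q \otimes \fm$ is, up to sign, the restriction to the punctured neighbourhood of $\Gamma$ of
\[
[\Omega_A] - [\Omega] \in \rH^3(X \smallsetminus D, \CC) \otimes \fm .
\]
\end{prop}

\begin{proof}
Consider first a pair, and set $U = X \smallsetminus D$.
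Let $\cC$ be the total complex of
\[
\bigoplus_v \Omega^\bullet_{B[1/xyz]} \longrightarrow \bigoplus_C \Omega^\bullet_{E[1/xy]},
\]
formed with the maps $T_C$.
Taking constant terms gives an exact sequence
\[
0 \longrightarrow Q \longrightarrow \rH^3(\cC) \longrightarrow \bigoplus_v \CC .
\]
Let $\cC_A$ be the analogous complex formed with the changes of charts of the atlas.
The homotopy operators \eqref{eq:homotopy} give an isomorphism $\cC_A \simeq \cC \otimes A$.
The Gauss--Manin isomorphism $\rH^3_{\mathrm{dR}}(U_A/A) \simeq \rH^3(U) \otimes A$ is obtained by the same recipe from local trivialisations of $X_A$, and it does not depend on their choice.
So the two isomorphisms are compatible with restriction.

The form $\Omega_A$ gives the cocycle $(\Omega_{G_v}; \pm H_C)$ of $\cC \otimes A$, where $\ct H_C = \flux \Theta_C$ because the $N_G$ have zero flux.
Write $\Omega_{G_v} = \Omega_0 + d\beta_v$ with $\ct \beta_v = 0$.
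Then the class of this cocycle is that of $(\Omega_0; 0)$ plus the class of $\pm\theta$ in $Q \otimes \fm$.
This proves the second assertion.

The class $[\Omega_A] - [\Omega]$ has no residues at the triple points, so it lies in $W_5 \otimes \fm$ for the weight filtration of $\rH^3(U)$ \cite{Deligne}.
We have $W_5 = W_4$, because the double curves are rational.
The quotient $W_4/W_3$ is a subquotient of $\bigoplus_i \rH^2(D_i)(-1)$, so it has type $(2,2)$.
Hence $W_4 = W_3 + (F^2 \cap W_4)$.
The subspace $W_3$ comes from $\rH^3(X)$ and maps to zero in $\rH^3(\cC)$, because $\rH^3_{\mathrm{dR}}(B) = \rH^2_{\mathrm{dR}}(E) = 0$.
A class in $F^2 \cap W_4$ is represented by logarithmic $3$-forms on the charts and logarithmic $2$-forms on the overlaps.
Its image in $Q$ is given by the constant terms of the latter, so it is the image of the corresponding element of $\rH^1(\Omega^2_X(\log D)) = \rH^1(\cT)$.
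Thus $\theta \in S \otimes \fm$.

Now consider a surface, and set $\cT_i = T_{D_i}(-\log \partial D_i)$.
The kernel of $\cT \to \cT_\Gamma$ is $\bigoplus_i \cT_i(-\partial D_i)$.
Comparing connecting homomorphisms, we see that it suffices to show for each $i$ that the image $\theta_i$ of $\theta$ in $\rH^1(\cT_i|_{\partial D_i}) \otimes \fm$ comes from $\rH^1(\cT_i) \otimes \fm$.

We repeat the argument above for the deformation of $U_i = D_i \smallsetminus \partial D_i$ induced by $D_A$.
If $D_i = \{y=0\}$ in a chart, then $x$ and $z$ trivialise this deformation.
In these coordinates $\omega_A$ is the coefficient of $d\log y$ in the Laurent expansion of $\Omega_{G_v}$ with respect to $y$.
Taking this coefficient commutes with $\ct$.
It transforms \eqref{eq:homotopy} into the homotopy operator of the induced path of maps of surfaces, because residues commute with pull-back.
Hence $\pm\theta_i$ is the restriction of $[\omega_A] - [\omega] \in \rH^2(U_i) \otimes \fm$.
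This class has no residues at the nodes of $\partial D_i$, so it lies in $W_3 \otimes \fm = W_2 \otimes \fm$.
As $W_2$ has type $(1,1)$, it is contained in $F^1$.
Therefore $\theta_i$ comes from $\rH^1(\Omega^1_{D_i}(\log \partial D_i)) \otimes \fm = \rH^1(\cT_i) \otimes \fm$.
\end{proof}

\section{Proof of Theorem~\ref{thm:equations}} \label{sec:proof_equations}

Define $\cM^+ \supseteq \cM$ by the same equations \eqref{eq:main}, but allowing $a_C, b_C \in \fm[z^{\pm1}]$, subject to $(\ct a_C, \ct b_C, \nu_C)_C \in S \otimes \fm$.
Let $\cF^+$ be the functor of deformations of $Y$ equipped with an atlas.
We saw in \S\ref{sec:periods} that $\cF^+ \to \Def{Y}$ is smooth.
Factorise each $\Theta_C$ as in Lemma~\ref{lem:factorisation}.
By Proposition~\ref{prop:periods} this gives a natural transformation $\cF^+ \to \cM^+$.

\begin{prop} \label{prop:smooth}
The map $\cF^+ \to \cM^+$ is smooth.
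\end{prop}

\begin{proof}
At first order $\Phi_z = c + h(z)$.
So the tangent space of $\cM^+$ is $\rH^0(T^1) \oplus S \oplus V$, where $V$ consists of the non-constant parts of the $a_C$ and $b_C$.
We check that the tangent map is surjective.

For $l \geq 1$, the vector fields $z^l x \partial_x$ and $z^l y \partial_y$ on $\Spf B$ preserve $\Omega_0$ and belong to $\fn$ along the other two axes.
By using them to change the charts at the two ends of $C$, we realise all of $V$ without changing the deformation.
By the definition of $S$, we realise $S$ modulo $V$ by locally trivial deformations and by changing the charts with elements of $\ft$.
Finally, every section of $T^1$ comes from a first-order deformation by Lemma~\ref{lem:gluing}.

Now take an element of $\cF^+(A/I)$ and a lifting of its image to $\cM^+(A)$.
This provides liftings of the $G_v$ and of the factors $\sigma$ of the $\Theta_C$.
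Lift the elements $\xi \in \fn \otimes A/I$ arbitrarily.
By \eqref{eq:main}, the automorphisms $\sigma \circ \exp(\xi_{\Phi_C})$ pull back $\Omega_{\Phi'_C}$ to $\Omega_{\Phi_C}$.
No three of the $\Gamma_v$ meet, so these automorphisms glue the local models to a lifting of the formal completion along $\Gamma$.
By Lemma~\ref{lem:gluing} the deformation lifts to $A$, and then so does its atlas.

The image of this lifting in $\cM^+(A)$ differs from the prescribed one by a tangent vector with coefficients in $I$.
Deformations with an atlas can be glued over $A \times_\CC (\CC \oplus I) \simeq A \times_{A/I} A$.
So the surjectivity of the tangent map allows us to correct the difference.
\end{proof}

Let $\cF \subseteq \cF^+$ be the preimage of $\cM$.
Then $\cF \to \cM$ is smooth by base change.
The map $\cF \to \Def{Y}$ is smooth too.
Indeed, if an atlas lies in $\cF$ modulo $I$, then the non-constant parts of the $a_C$ and $b_C$ lie in $V \otimes I$, and we have just seen that they can be removed by a change of charts.
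This proves Theorem~\ref{thm:equations}.

\section{Smoothing a triple point} \label{sec:triple}

In this section we work over $\CC\pow{t}$.
Let $P = t^w(s + O(t))$, where $s = \varepsilon z^k + \dots + \varepsilon' z^{k'}$ is a Laurent polynomial with $\varepsilon\varepsilon' \neq 0$.
The space $\CC[z^{\pm1}]$ is the direct sum of the span of the $z^n s$ with $n \neq 0$ and of the span of $z^k, \dots, z^{k'}$.
By successive approximation, there is a unique Laurent polynomial $W(P)$ with exponents in $[k,k']$ such that
\[
P \sim t^w \, W(P).
\]
Let $\kappa(P)$ be the coefficient of $z^k$ in $t^w W(P)$. Then
\begin{equation} \label{eq:kappa}
\kappa(P) = t^w \varepsilon \, \exp \Bigl( \ct \log \frac{P}{t^w \varepsilon z^k} \Bigr),
\end{equation}
where the logarithm is expanded in $\CC(\!(z)\!)\pow{t}$.

\begin{lemma} \label{lem:exact}
Let $G$ have coefficients in $t\CC\pow{t}$.
\begin{enumerate}
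\item If $c \neq 0$ divides all $f_l$ and all $h_l$, then $\kappa(\Phi_z) = \kappa(\Phi_x)$.
\item Let $i \geq 1$, and assume that $\phi = f_i$ and $\psi = g_1$ are non-zero.
Assume that $\psi$ divides all $g_l$, that $\phi$ divides $f_l$ for $l > i$, that $\phi\psi^{i-l}$ divides $f_l$ for $l < i$, and that $\phi\psi^i$ divides $c$ and all $h_l$.
Then $\kappa(\Phi_z) = \kappa(\Phi_x) \, \kappa(\Phi_y)^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace the quotients in these divisibility relations, other than $g_1/\psi$, by indeterminates $u$.
By Lemma~\ref{lem:leading} and \eqref{eq:kappa}, both sides of the identities belong to $\CC[u]\pow{t}$.
So it suffices to prove them over $\CC\pow{u,t}$, whose maximal ideal we call $\fm$.
In case (1) set $i=0$. Let
\[
\epsilon = x\partial_x + i y \partial_y - z \partial_z .
\]
We claim that a change of coordinates of $\Spf B$, equal to the identity modulo $\fm$, transforms $F = xyz - G$ into a unit multiple of a function $F_1 \equiv xyz$ with $\epsilon F_1 = iF_1$.

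In case (1), divide $F$ by the unit $(c+f+h)/c$.
The result is $yq - c$ with $q \equiv xz$ modulo $\fm$.
The Morse lemma in $x,z$ transforms $q$ into the sum of $xz$ and of a function of $y$.

In case (2), take $F_1 = xyz - \phi x^i - \psi y$ and consider the ideal
\[
\fa = (xyz, \psi y) + \phi \cdot (\psi, x)^i .
\]
Let $\fg$ be the module of vector fields generated by $\ft$ and $\phi \cdot (\psi,x)^{i-1} \partial_y$.
Then $\fg\fa \subseteq \fa$.
Moreover $\fg F_1 = \fa$: the ideal $\fg F_1$ contains $xyz$, $\psi y$, $\phi x^i$ and $\phi \psi^{i-1-l} x^l (xz - \psi)$, hence all $\phi\psi^{i-l}x^l$ by descending induction on $l$.
By assumption $F - F_1 \in \fm\fa$.
If $F - F_1 = \eta F_1$ with $\eta \in \fm^n \fg$, then $\exp(-\eta) F - F_1 \in \fm^{2n}\fa$.
Iterating proves the claim.

Now $\Omega_G$ is a unit $r$ times $\Omega_1 = dx \wedge dy \wedge dz / F_1$, and $\epsilon$ preserves $\Omega_1$.
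If $r_n$ has weight $n$ for $\epsilon$, then $L_{r_n \epsilon} \Omega_1 = n r_n \Omega_1$.
So the components of $r$ of non-zero weight are removed, order by order, by flows of multiples of $\epsilon$; these preserve $\{F_1 = 0\}$.
The resulting form is invariant under $\epsilon$.
By the equivariance in Lemma~\ref{lem:normal_form} it is isomorphic to $\Omega_{G'}$, where $G'$ has weight $i$.
This means that $G' = c' + \tilde g(y)$ in case (1), and $G' = \phi' x^i + \psi' y$ in case (2).
After rescaling the coordinates, we may assume that the isomorphism between $\Omega_G$ and $\Omega_{G'}$ has zero flux.

Homogeneity leaves only one possible monomial in each of the following series, and Lemma~\ref{lem:leading} gives its coefficient.
In case (1) we get $\Phi_x(G') = \Phi_z(G') = c'$. In case (2) we get
\[
\Phi_x(G') = \phi' x^i, \qquad \Phi_y(G') = \psi' y, \qquad \Phi_z(G') = \phi' \psi'^{\,i} z^{-i}.
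\]
The series of $G$ are equivalent to these under $\sim$, so the identities follow from \eqref{eq:kappa}.
\end{proof}

\begin{prop} \label{prop:necessary}
Let $G$ have coefficients in $t\CC\pow{t}$, and assume that $\Phi_x, \Phi_y, \Phi_z$ are non-zero.
Then their leading terms $t^{w_x}s_x$, $t^{w_y}s_y$, $t^{w_z}s_z$ satisfy \textup{(A1)--(A3)}.
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:leading} throughout. We have $\val f_l \geq w_x$ and $\val g_l \geq w_y$ for all $l$.
If $s_z$ has a pole of order $l$ then, up to interchanging $x$ and $y$,
\begin{equation} \label{eq:pole}
w_z = \val f_l + l \val g_1 \geq w_x + l w_y .
\end{equation}
So only an axis of strictly largest weight can carry a pole.
If $w_z \geq w_x, w_y$, then $t^{w_x}s_x$ and $t^{w_y}s_y$ are the leading terms of $c+f$ and $c+g$.
Since $\val c \geq w_z$, this gives (A1).

Let $j=1$. If $i=0$, then (A2) follows from (A1).
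If $i \geq 1$, the term $f_i g_1^i z^{-i}$ has valuation $w_x + iw_y$, which proves the inequality.
In case of equality $\val f_1 \geq w_z - w_y$.
So the terms $g_l f_1^l$ with $l \geq 2$ have valuation greater than $w_z$, and so do the terms $f_l g_1^l$ with $l > i$.
This gives (A2).

Finally, in \eqref{eq:pole} we have $w_z \leq w_x + i \val g_1$, so $l \leq i$.
Equality in \eqref{eq:pole} forces $j=1$ and $l=i$, which is the equality case of (A2).
This gives (A3).
\end{proof}

\begin{prop} \label{prop:sufficient}
Let the weights $w_x,w_y,w_z$ and the Laurent polynomials $s_x,s_y,s_z$ satisfy \textup{(A1)--(A3)}.
After multiplying the weights by a sufficiently divisible integer, there exists a polynomial $G$ with coefficients in $t\CC\pow{t}$ such that:
\begin{enumerate}
\item $\Phi_x(G) \sim t^{w_x}s_x$, $\Phi_y(G) \sim t^{w_y}s_y$ and $\Phi_z(G) \sim t^{w_z}s_z$;
\item over the algebraic closure of $\CC(\!(t)\!)$, the surface $xyz = G$ has no singular point with $|x|,|y|,|z|<1$.
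\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the leading terms.}
Suppose first that $k \geq 0$.
Let $f,g,h$ be the non-constant parts of $t^{w_x}s_x$, $t^{w_y}s_y$, $t^{w_z}s_z$.
Let $c = t^{w_z}s_z(0)$ if $k=0$, and $c = t^N$ with $N \gg 0$ if $k>0$.
By (A1) and (A2), the polar terms in Lemma~\ref{lem:leading} do not contribute to the leading terms.
So $\Phi_x,\Phi_y,\Phi_z$ have the required leading terms.

Suppose now that $k = -n < 0$. Then $i,j \geq 1$ by (A1).
After interchanging $x$ and $y$ if necessary, there is a rational number $b$ such that
\begin{equation} \label{eq:b}
w_y \leq b, \qquad w_x + nb \leq w_z \leq w_x + ib, \qquad 2b < w_y + w_z ,
\end{equation}
where the first inequality is strict exactly when $j \geq 2$, and the next two are strict exactly when $n<i$.
Indeed, if equality occurs in (A2), take $b = w_y$.
Otherwise arrange the coordinates as in (A3).
If $j=1$, take $b = w_y$.
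If $j \geq 2$ and $n \geq 2$, take $b = (w_z - w_x)/n$ when $n=i$, and a slightly smaller number when $n<i$.
If $j \geq 2$ and $n=1$, take $b = (w_z - w_x + w_y)/2$ when $i \geq 2$, and interchange $x$ and $y$ when $i=1$.

We rescale the weights so that $b$ is an integer.
Write $s_z = \sum_l s_{z,l} z^l$.
If $j=1$, let $g = t^{w_y}s_y$.
If $j \geq 2$, let $g = g_1 y + t^{w_y}s_y$, where $g_1 = t^b$ when $n<i$ and $g_1 = t^b (\varepsilon_z / \varepsilon_x)^{1/i}$ when $n=i$.
Set
\[
f = t^{w_x}s_x + t^{w_z} \sum_{0<l<i} s_{z,-l} \, (x/g_1)^l, \qquad
c + h = t^{w_z} \sum_{l \geq 0} s_{z,l} \, z^l .
\]
We have $\val f_1 \geq w_z - b$, so by \eqref{eq:b} the terms $g_l f_1^l$ with $l \geq 2$ have valuation greater than $w_z$.
Lemma~\ref{lem:leading} now shows that the leading terms are the required ones.
When $j=1$ and $n=i$, this uses the identity $\varepsilon_z = \varepsilon_x\varepsilon_y^{\,i}$.

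\smallskip
\emph{Step 2: the higher order terms.}
Consider all coefficients of $s_x,s_y,s_z$ between the lowest and the highest non-zero ones.
Call the following ones \emph{forced}: $s_x(0)$ if $i=0$; $s_y(0)$ if $j=0$; and $\varepsilon_z$ if $j=1$ and $k=-i<0$.
The other coefficients can be perturbed by independent parameters $u$, with the forced ones determined by (A1) and (A2).
Step 1 gives a polynomial $G(u)$ over $\CC\pow{u,t}$.
The unforced coefficients of $W(\Phi_x)$, $W(\Phi_y)$, $W(\Phi_z)$ are power series in $u$ and $t$, which modulo $t$ are the perturbed coefficients.
By the implicit function theorem we can substitute elements of $t\CC\pow{t}$ for $u$, so that they become exactly the given coefficients.
By Lemma~\ref{lem:exact} the forced coefficients then take the given values too.
This proves (1).

\smallskip
\emph{Step 3: smoothness.}
Suppose that $(x,y,z)$ is a singular point with $|x|,|y|,|z|<1$.

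Let $k \geq 0$. The function $xyz - G$ and its logarithmic derivatives vanish at the point, and $c \neq 0$.
So the exponents of its terms of largest absolute value satisfy a non-trivial affine relation.
If $k=0$, these terms are among the multiples of $xyz, 1, x^i, y^j$, and the distinct exponents in this list are affinely independent.
If $k>0$, then $i,j>0$ and they are among the multiples of $xyz, 1, x^i, y^j, z^k$.
The relation must involve $xyz, x^i, y^j, z^k$.
The common valuation $m$ of these terms satisfies
\[
m \Bigl( \frac1i + \frac1j + \frac1k - 1 \Bigr) = \frac{w_x}{i} + \frac{w_y}{j} + \frac{w_z}{k}.
\]
Hence $1/i + 1/j + 1/k \neq 1$, so the relation involves the constant term too, and $m=N$.
This is false for $N \gg 0$.

Let $k = -n<0$, and set $R = |t|^{w_z}$ and $a = w_z - b$.
If $|x| \leq |t|^b$, then $|f(x)| \leq R$.
If $|x| > |t|^b$, then the largest terms of $f$ are among $f_nx^n$ and $f_ix^i$, and they exceed $R$; so $\max(|f(x)|, |xf'(x)|) > R$.
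Similarly, if $|y| > |t|^a$, then $\max(|g(y)|, |yg'(y)|) > R$.
If $|y| \leq |t|^a$, then $|g(y)| \leq R$ and $|g'(y)| = |t|^b$, by the last inequality in \eqref{eq:b}.

At the singular point $|xy| = |h'(z)| \leq R$.
So $xyz = xf'(x) = yg'(y)$ has absolute value less than $R$, and $|f(x) + g(y)| \leq R$.
At least one of $|x| \leq |t|^b$ and $|y| \leq |t|^a$ holds.
Hence $|f(x)| \leq R$ and $|g(y)| \leq R$, and so both hold.
Then $|xz| < |t|^b = |g'(y)|$, which contradicts $xz = g'(y)$.
\end{proof}

\section{The example} \label{sec:example}

Let $(X,D)$ be the toric pair of \cite[\S5]{FPR}.
The rays $\rho_1, \dots, \rho_6$ of its fan are the columns of
\[
\begin{pmatrix}
1&0&-1&0&0&0\\
0&1&2&-1&0&0\\
0&0&-2&3&1&-1
\end{pmatrix},
\]
and a maximal cone contains one ray from each of $\{\rho_1,\rho_3\}$, $\{\rho_2,\rho_4\}$, $\{\rho_5,\rho_6\}$.
Write $C_{pq}$ for the double curves and $v_{pqr}$ for the triple points.
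The following table lists the degrees of $T^1$, together with weights which we use below.
\[
\begin{array}{c|cccccccccccc}
pq & 12 & 23 & 25 & 15 & 35 & 45 & 26 & 16 & 36 & 14 & 34 & 46 \\ \hline
\deg T^1 & 2 & 2 & 2 & -1 & -1 & 0 & -2 & 5 & 5 & 2 & 2 & 8 \\
w & 1 & 1 & 1 & 2 & 2 & 2 & 3 & 2 & 2 & 2 & 2 & 2
\end{array}
\]

We first recover the obstruction.
Let $u' = (-1,-1,0)$ and $u'' = (0,-1,-1)$.
Consider a first-order deformation whose section of $T^1 = \cO_X(D)|_\Gamma$ is $\alpha\chi^{u'}$ on $C_{12}$, $\alpha'\chi^{u'}$ on $C_{23}$, $\beta\chi^{u''}$ on $C_{25}$, and zero elsewhere.
At second order, the term $f_1g_1/z$ at $v_{125}$ smooths $C_{15}$ by $\alpha\beta t^2 \chi^{u'+u''}$.
Hence the constant $c$ at $v_{145}$ is $\alpha\beta t^2$.
In the same way, the constant $c$ at $v_{345}$ is $\alpha'\beta t^2$.
Equation \eqref{eq:main} for $C_{45}$ says that these constants differ by the exponential of a flux, which is $1$ modulo $t$.
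So the deformation does not extend unless
\[
(\alpha - \alpha') \beta = 0 .
\]
This is the obstruction of degree $u'+u''$ found in \cite{FPR}.

Nevertheless $D$ is smoothable.
Take the weights in the table.
Let $s_{12}$, $s_{23}$, $s_{25}$ have simple zeros at both ends, and let $s_{26}$ have simple poles at both ends.
Let $s_{15}$ and $s_{35}$ have simple poles at $v_{125}$ and $v_{235}$.
Let $s_{16}$ and $s_{36}$ have simple zeros at $v_{126}$ and $v_{236}$.
At all other ends take order $0$.
We can choose each $s_C$ to be a character or a sum of two characters, so that all the $\varepsilon$ are $1$ in the toric charts.
The four triple points on $D_2$ are in the equality case of (A2), with $i=j=1$.
At the other four the weights are equal and the values agree.
So this weighted section is admissible.

\section{Proof of Theorem~\ref{thm:smoothing}} \label{sec:proof_smoothing}

Suppose that $D$ is smoothable.
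By \S\ref{sec:proof_equations}, the induced deformation over $\CC\pow{t}$ has an atlas which satisfies \eqref{eq:main}.
No $\Phi_C$ vanishes, for otherwise the general fibre would be singular.
By \eqref{eq:main}, $\Phi_C$ and $\Phi'_C$ have the same leading term $t^{w_C}s_C$.
These leading terms form a weighted section, which is admissible by Proposition~\ref{prop:necessary}.

Conversely, let $(w_C,s_C)_C$ be admissible, and let $Y$ be either $D$ or $(X,D)$.
Admissibility involves only the lowest and the highest term of the Laurent polynomial $s_C$, so we may discard the other terms.
Then the zeros of $s_C$ away from the triple points are simple.

Multiply all weights by a sufficiently divisible integer, and choose $G_v$ at every triple point by Proposition~\ref{prop:sufficient}.
Then $\Phi_C \sim t^{w_C}s_C \sim \Phi'_C$, so $\Phi'_C = e^{a_C}\Phi_C$ with $\ct a_C = 0$.
Together with $b_C = \nu_C = 0$, this is a point of $\cM^+$ over $\CC\pow{t}$.
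Its flux is zero, so the condition involving $S$ holds whatever $Y$ is.
By Proposition~\ref{prop:smooth} this point comes from a formal deformation of $Y$.

Along a punctured double curve the deformed surface is $xyz = \Phi_C$, where $\Phi_C$ is a unit times $t^{w_C}s_C$.
Since $s_C$ has simple zeros, the Jacobian ideal contains a power of $t$ there.
The same holds at the triple points, by Proposition~\ref{prop:sufficient}(2).
So the Jacobian ideal of the formal family contains $t^N$ for some $N$.

The formal deformation is induced by a formal arc in the Kuranishi space of $Y$.
By Artin approximation \cite{Artin} there is a convergent arc which agrees with it modulo $t^{N+1}$.
By Nakayama's lemma, the Jacobian ideal of the resulting analytic family of surfaces contains $t^N$ near the central fibre.
Therefore the nearby surfaces are smooth.
This smooths $D$, and in the case of a pair it does so inside a deformation of $X$.
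A smoothing of the boundary of a pair is in particular a smoothing of $D$, so the proof is complete.

\begin{remark}
Conditions (A1)--(A3) give $i+j+k \geq 0$ at every triple point, with equality only if $i=j=k=0$.
Summing over the triple points shows that $T^1$ has non-negative total degree if $D$ is smoothable.
If the total degree is zero, then $D$ is smoothable if and only if it is $d$-semistable.
\end{remark}

\end{document}
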